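\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{The Exact Worst Case for Consumers\\ When Competing Firms Have Access to Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I determine the lowest consumer surplus that data can produce when ex ante symmetric firms compete in prices for a homogeneous good. Consumers differ in their valuations, in the number of offers they see, and in what they cost each firm to serve. The joint distribution is arbitrary, and each firm may privately learn anything. The worst case is the value of a linear program with one family of constraints: firms must not gain from cutting their prices to a common level. Even when every consumer compares two identical firms, private data can leave consumers with nothing, whereas shared or finitely labeled data leave them with the whole surplus.
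\end{abstract}

\section{Introduction}

Firms buy detailed records of the people they sell to, and a regulator rarely knows what a firm can infer from them. Higueras (2023) asks which records such a regulator should let a monopolist use. He shows that consumers are safe exactly when the records single out no small group. Under monopoly the danger of not regulating is clear, since the records may reveal every valuation and leave consumers with nothing. But most firms that use consumer data have rivals, and a common argument against regulation is that rivals will protect consumers. This paper asks: How much surplus does competition secure for consumers, whatever the firms' data turn out to reveal?

The monopoly answer is a poor guide. With a second firm, records that contain only two large groups can raise prices (Example~\ref{ex:size}). Nor is complete information the worst case. Consumers can be hurt far more by data that tell one firm what a consumer is worth while leaving its rival unable to pick her out.

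I study a market for a homogeneous good with any number of ex ante symmetric firms. A consumer is described by her valuation, the firms whose offers she sees, and each firm's cost of serving her. Data can therefore be used to find high valuations, captive customers, or good risks. Each firm privately observes a label. The regulator knows the distribution of consumers but does not know how the labels relate to the consumers or to one another.

My main result, Theorem~\ref{thm:main}, gives the exact worst-case consumer surplus in every such market with finite means. Assign each consumer a price no higher than her valuation. Require only that, for each number $c$, the firms would not on average gain from unilaterally lowering all their prices above $c$ to $c$. The highest expected price that passes this test is attained in an equilibrium of some database. That equilibrium is efficient, minimizes consumer surplus, and maximizes industry profit.

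That the test is necessary is a known argument. The difficulty is that it ignores price \emph{increases}, and many assignments that pass it are not equilibrium outcomes. Earlier papers deal with this by finding a highest price distribution in closed form and checking it directly. Once valuations differ, a highest distribution need not exist (Example~\ref{ex:nofosd}). I show instead that optimality itself rules out price increases. The Lagrange multipliers that explain why the program does not raise a consumer's price also bound the rate at which her seller would lose her by raising it.

Two further results, both for zero costs, put the theorem to use. Theorem~\ref{thm:marg} gives the entire worst-case price distribution when the regulator knows only the demand curve and the distribution of the number of offers. With two firms and uniform valuations, data can eliminate all consumer surplus once $27\%$ of consumers are captive. Theorem~\ref{thm:policy} compares policies when nobody is captive. Any minimum group size protects consumers fully, and so does a mandate to share data. With Pareto valuations, free access protects them either fully or not at all, according to a sharp threshold on the tail.

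Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} contains the three theorems, Section~\ref{sec:ext} two extensions, and Section~\ref{sec:concl} the questions left open. The Appendix proves the hard direction of Theorem~\ref{thm:main}.

\subsection{Related Literature}\label{sec:lit}

I take the regulator's problem from Higueras (2023), who builds on the monopoly analysis of Bergemann, Brooks and Morris (2015). Markets in which consumers see different sets of firms go back to Varian (1980), Burdett and Judd (1983) and Narasimhan (1988). Armstrong and Vickers (2019), Chen, Shi and Zhang (2025) and Tekdir (2026) study public segmentations of such a duopoly. Bergemann, Brooks and Morris (2023) study the \emph{best} case for consumers under competition.

Three papers on private information are closest to this one. Bergemann, Brooks and Morris (2017) find the lowest distribution of winning bids in a first-price auction. Read as procurement, their main model has uncertain costs, a known valuation and a known number of firms. Bergemann, Brooks and Morris (2021) find the highest price distribution when the number of offers is uncertain and the valuation and the cost are known. The extremal expected prices in these two models are special cases of Theorem~\ref{thm:main}, which lets all three quantities be uncertain and arbitrarily correlated. Elliott, Galeotti, Koh and Li (2021) allow heterogeneous valuations and differentiated goods, and characterize when information lets firms extract the \emph{entire} surplus. To my knowledge, the worst case when their condition fails had not been determined, even for a homogeneous good.

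I borrow two ideas from the 2017 and 2021 papers: the deviation to a common price (see also Feldman, Lucier and Nisan, 2016), and drawing the losers' prices independently above the winner's. Spreading lost consumers over a firm's higher prices, so that one aggregate constraint implies many individual ones, is close to the construction of Elliott et al. The use of optimality to exclude price increases is new, and it is what removes the need for a closed form.

Finally, Baye and Morgan (1999) obtain positive Bertrand profits when monopoly profit is unbounded, and Jann and Schottm\"uller (2015) show that correlation alone does not sustain them when it is bounded. In Theorem~\ref{thm:policy} the total surplus is finite, and profits come from private information about valuations.

\section{Model}\label{sec:model}

There are $n$ firms and a unit mass of consumers with unit demand. A consumer's \emph{type} is
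\[
\omega=(v,k,\gamma_1,\dots,\gamma_k).
\]
Here $v\ge0$ is her valuation, $k\in\{1,\dots,n\}$ is the number of firms whose offers she sees, and $0\le\gamma_1\le\dots\le\gamma_k$ are their costs of serving her. She is \emph{captive} if $k=1$. A \emph{market} $x$ is a distribution of types with $\E[v+\gamma_k]<\infty$.

Firms are ex ante symmetric. Given her type, the consumer's \emph{list} $(i_1,\dots,i_k)$ of distinct firms is drawn uniformly, and firm $i_j$ has cost $\gamma_j$. The type and the list together form the \emph{state}. I write $g=\min\{v,\gamma_1\}$, so that $v-g$ is the gain from efficient trade.

\subsection{Data}

A \emph{database} is a joint distribution of the state and labels $(s_1,\dots,s_n)$, which take values in standard Borel spaces. Firms know the database, and firm $i$ observes only $s_i$. The database is \emph{shared} if all firms observe the same label.

\subsection{Value of Data}

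After seeing its label, each firm posts a possibly random price $p_i\in[0,\infty]$, where $\infty$ means no offer. The consumer buys from a cheapest firm on her list if its price is below $v$, and does not buy if it is above $v$. Her surplus is $v-t$, where
\[
t=\min\{v,p_{i_1},\dots,p_{i_k}\}
\]
is her \emph{effective price}.

An \emph{equilibrium} is a tie-breaking rule together with a Bayes--Nash equilibrium of the resulting pricing game. The rule may depend on the state, the labels and the prices. Making it part of the equilibrium is the usual treatment of Bertrand games with unequal costs (Simon and Zame, 1990).\footnote{With zero costs the rule plays no role. A firm can approach the payoff from winning all its ties by shading its price, so in equilibrium it wins all its ties at positive prices. The same strategies are then an equilibrium, with the same payoffs, under every rule that has indifferent consumers buy.} An equilibrium is \emph{efficient} if the consumer buys from a lowest-cost firm on her list when $v>\gamma_1$ and does not buy when $v<\gamma_1$.

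\subsection{Regulation}

A \emph{policy} is a set of databases that includes the uninformative one. Its \emph{guarantee} is the infimum of consumer surplus $\E[v-t]$ over its databases and their equilibria. A policy is \emph{worst-case optimal} if no policy has a higher guarantee. A \emph{ban} allows only the uninformative database, and \emph{free access} allows all of them.

The first example shows that minimum group sizes, which are worst-case optimal under monopoly, need not be so under competition.

\begin{example}\label{ex:size}
Costs are zero, and $v=2$ with probability $1/100$ and $v=1$ otherwise. By Theorem~1 of Higueras (2023), a monopolist may safely see any label whose groups all exceed $2\%$ of the market.

Now let there be two firms and a captive share $\mu\in(0,1)$, with $v$ independent of everything else. Take any label distribution with at least two groups. Share a label that has this distribution, is independent of $k$, and is slightly correlated with which firm holds the captives. Prices above $1$ are strictly dominated.

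In a segment where the firms have captive shares $a_1\ge a_2>0$, with $a_1+a_2<1$, the unique equilibrium yields industry profit $a_1+a_1(1-a_1)/(1-a_2)$ (Narasimhan, 1988). This equals $a_1+a_2=\mu$ if $a_1=a_2$, and is larger otherwise. Everyone buys, so the label lowers consumer surplus, however large its groups are.
\end{example}

The regulator therefore needs to know how large the harm can be. A \emph{plan} is a joint distribution of $(\omega,t)$ in which $\omega$ has distribution $x$ and $0\le t\le v$. It is \emph{cut-proof} if
\begin{equation}\label{eq:cut}
\sigma(c):=\E\Big[\Big(t-g-\sum_{j=1}^k(c-\gamma_j)\Big)\ind{t>c}\Big]\ge0\qquad\text{for all }c\ge0 .
\end{equation}
With zero costs this reads $\E[(t-kc)\ind{t>c}]\ge0$.

\begin{lemma}\label{lem:cut}
Every equilibrium of every database induces a cut-proof plan.
\end{lemma}

\begin{proof}
Realized industry profit is at most $t-g$. Indeed, it is at most $t-\gamma_1$ after a sale, and it is $0\le v-g=t-g$ otherwise.

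Take $c$ with $\P(t=c)=0$, and let firm $i$ deviate from $p_i$ to $\min\{p_i,c\}$. On $\{t<c\}$ its payoff does not change: either its price is the same, or it makes no sale at either price. On $\{t>c\}$ it sells at price $c$ whenever it is on the list. No firm gains, and summing over firms gives $\sigma(c)\ge0$. The remaining values of $c$ follow because $\sigma$ is right-continuous.
\end{proof}

\section{Results}\label{sec:results}

Let
\[
T(x)=\sup\{\E[t]:\text{the plan is cut-proof}\}.
\]
This is a linear program in the plan. It involves one price per consumer, and no labels or strategies.

\begin{theorem}\label{thm:main}
In every market $x$, the guarantee of free access is $\E[v]-T(x)$. It is attained by an efficient equilibrium of some database. The same equilibrium yields the highest industry profit across all databases and equilibria, which is $T(x)-\E[g]$.
\end{theorem}

\begin{proof}[Bounds in Theorem~\ref{thm:main}]
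By Lemma~\ref{lem:cut}, every equilibrium has $\E[t]\le T(x)$. Consumer surplus is therefore at least $\E[v]-T(x)$, and industry profit is at most $\E[t-g]\le T(x)-\E[g]$. In an efficient equilibrium realized profit equals $t-g$. Both bounds are thus attained by any efficient equilibrium with $\E[t]\ge T(x)$.
\end{proof}

The Appendix constructs such an equilibrium. The lowest-cost firm is told to post the price $t$ from an optimal plan. Its rivals are told higher prices, and no firm is told which role it has. A rival does not undercut because it would also be lowering the price to its own customers. The seller does not raise its price because the rivals' prices are close enough above. The next example shows the first of these forces.

\begin{example}\label{ex:pareto}
Two firms have zero costs, every consumer sees both, and $\P(v>c)=c^{-2}$ for $c\ge1$. One firm, chosen at random, receives the label $v$. The other receives $v/U$, where $U$ is independent and uniform on $(0,1)$. Each posts its label.

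Consider a firm with label $r$. Up to a common factor, it holds the true valuation with density $2r^{-3}$, and it is the rival for a consumer with valuation $u\in[1,r]$ with density $2u^{-2}r^{-2}$. A price $c\in[1,r]$ earns
\[
c\Big[2r^{-3}+2r^{-2}\Big(\frac1c-\frac1r\Big)\Big]=2r^{-2},
\]
and other prices earn less. So this is an equilibrium, and every consumer pays her valuation.
\end{example}

When $t=v$, as here, no firm can want to raise its price. In general $t<v$ for some consumers, and the program must decide whose prices to keep high. The next example shows that this is a real choice.

\begin{example}\label{ex:nofosd}
Costs are zero, and $(v,k)$ is equally likely to be $(4,1)$, $(3,5)$ or $(2,2)$. Let $m_1,m_2,m_3$ be the masses of the three types with $t\ge2$. Letting $c\uparrow2$ in \eqref{eq:cut} gives $7m_2+2m_3\le2m_1$. Hence $\P(t\ge2)\le\frac23-\frac52m_2$.

The plan with $t=4,0,2$ for the three types is cut-proof and has $\P(t\ge2)=\frac23$. The plan with $t=4$ for the first type, $t=3$ for a mass $\frac1{36}$ of the second, and $t=0$ otherwise is also cut-proof, and has $\P(t\ge3)>\frac13$. Matching the first probability requires $m_2=0$, and matching the second requires $m_2>0$. So no cut-proof price distribution stochastically dominates all the others.
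\end{example}

Theorem~\ref{thm:main} has two direct consequences. With zero costs, the first is the homogeneous-good case of the condition of Elliott et al.\ (2021).

\begin{corollary}\label{cor:zero}
The guarantee of free access is zero if and only if the plan $t=v$ is cut-proof. With zero costs, this means $\E[v\mid v>c]\ge c\,\E[k\mid v>c]$ whenever $\P(v>c)>0$.
\end{corollary}

\begin{corollary}\label{cor:range}
Suppose that costs are zero and that $v$ takes finitely many positive values. Let $\pi_{\min}=\max_p p\,\P(k=1,v\ge p)$. Across all databases and equilibria, the range of industry profit is $[\pi_{\min},T(x)]$ and the range of consumer surplus is $[\E[v]-T(x),\E[v]-\pi_{\min}]$. Every profit in this range arises in an efficient equilibrium.
\end{corollary}

\begin{proof}
Each firm can secure $\pi_{\min}/n$ from its captives by ignoring its label. Together with Theorem~\ref{thm:main}, this gives the bounds.

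Bergemann, Brooks and Morris (2015) show that a monopoly market with finitely many positive valuations has a segmentation, with optimal prices, in which everyone buys and profit equals the uniform-price profit. Share a label that reveals whether the consumer is captive and, if so, her segment in this segmentation of the captives. With zero prices for the other consumers, the equilibrium is efficient and has profit $\pi_{\min}$. A shared coin that selects between this database and the one in Theorem~\ref{thm:main} gives the intermediate values.
\end{proof}

\subsection{Unknown Correlation}

Suppose that costs are zero and that the regulator knows only the marginal distributions of $v$ and $k$. Her worst case now also ranges over their correlation, and it can be written down explicitly.

Let $D(c)=\P(v>c)$, and let $\kappa$ be the increasing quantile function of $k$. Define
\[
J(z)=\int_0^z(\kappa(u)-1)\,du,\qquad J^{-1}(y)=\max\{z\in[0,1]:J(z)\le y\}.
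\]
The function $J$ is zero up to the captive share and strictly increasing after it, so $J^{-1}$ is continuous and nondecreasing. For $0\le S\le D$ and $c>0$, put
\[
(\Phi S)(c)=\min\Big\{D(c),\ J^{-1}\Big(\frac1c\int_c^\infty S(u)\,du\Big)\Big\}.
\]
The operator $\Phi$ is monotone. By dominated convergence, the iterates $\Phi^mD$ decrease to its greatest fixed point, which I call $S^*$.

\begin{theorem}\label{thm:marg}
In every market with the given marginals, every equilibrium of every database satisfies $\P(t>c)\le S^*(c)$ for all $c>0$. In the market where higher valuations see fewer offers, some equilibrium attains equality for all $c>0$. The guarantee of free access is therefore
\[
\int_0^\infty\big(D(c)-S^*(c)\big)\,dc .
\]
\end{theorem}

\begin{proof}
Let $S(c)=\P(t>c)$ in some equilibrium. Then $S\le D$, and Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:S}
\int_c^\infty S(u)\,du=\E[(t-c)^+]\ \ge\ c\,\E[(k-1)\ind{t>c}]\ \ge\ c\,J(S(c)).
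\end{equation}
Hence $S\le\Phi S$, and by iteration $S\le S^*$.

For attainment, note that $S^*=\Phi S^*$ is nonincreasing and right-continuous. Let $Z$ be uniform on $(0,1)$ and set
\[
k=\kappa(Z),\qquad v=\inf\{c>0:D(c)\le Z\},\qquad t=\inf\{c>0:S^*(c)\le Z\}.
\]
Then $t\le v$ and $\{t>c\}=\{Z<S^*(c)\}$. The last inequality in \eqref{eq:S} is an equality, so the fixed-point equation shows that this plan is cut-proof. Theorem~\ref{thm:main} gives an equilibrium with $\E[t]\ge\int_0^\infty S^*$. Its survival function is right-continuous and at most $S^*$, so it equals $S^*$.
\end{proof}

\begin{example}
Take two firms and a captive share $\mu$. The fixed-point equation becomes $S(c)=\min\{D(c),\ \mu+\frac1c\int_c^\infty S\}$. If everyone has $v=1$, the worst-case expected price is $\sqrt{\mu(2-\mu)}$, as in Bergemann, Brooks and Morris (2021).

Now let $v$ be uniform on $[0,1]$. Then $S^*=D$ if and only if $\frac32c^2-(2-\mu)c+\frac12\ge0$ on $[0,1]$, that is, if and only if $\mu\ge2-\sqrt3\approx0.268$. For $\mu=0.1$, solving downward from $c=1$ gives $S^*(c)\approx0.05+0.045/c^2$ between $0.254$ and $0.894$, and $S^*=D$ elsewhere. Consumers are guaranteed about $0.114$ out of a total surplus of $0.5$. In the same market, complete information would leave them $0.405$.
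\end{example}

\subsection{Restricting Access}

The case against regulation is strongest when every consumer compares at least two firms with the same known cost. The last theorem shows that free access can fail even there, and that two mild restrictions cannot.

\begin{theorem}\label{thm:policy}
Suppose that costs are zero and $k\ge2$ almost surely.
\begin{enumerate}
\item[(i)] If each label consists of an arbitrary shared part and a private part with finitely many values, then $t=0$ almost surely in every equilibrium. Hence a sharing mandate, and any positive minimum group size, guarantee $\E[v]$ and are worst-case optimal.
\item[(ii)] Let $k$ be constant and $\P(v>c)=c^{-a}$ for $c\ge1$, where $a>1$. The guarantee of free access is $\E[v]$ if $a>k/(k-1)$, and zero otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose first that there is no shared part. Call a pair $(i,s)$ \emph{active} if, with positive probability, $s_i=s$, firm $i$ is on the list, and $t>0$. An active pair earns a positive payoff, because a small positive price would. A price $p$ earns at most $p\,\P(v\ge p)$, which tends to zero since $\E[v]<\infty$. So each active pair posts bounded prices.

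There are finitely many pairs, so $t$ has a finite essential supremum $\bar t$. If $\bar t>0$, then $t-kc<0$ on $\{t>c\}$ for any $c\in(\bar t/2,\bar t)$. This contradicts Lemma~\ref{lem:cut}.

The argument does not use symmetry and needs only countably many deviations. It therefore applies conditionally on almost every value of a shared part.

(ii) We have $\E[v\mid v>c]=\frac{a}{a-1}\max\{c,1\}$. If $a\le k/(k-1)$, this is at least $kc$, and Corollary~\ref{cor:zero} applies.

Otherwise, take any equilibrium and let $I(c)=\E[(t-c)^+]$. By \eqref{eq:S}, $I(c)\ge-(k-1)c\,I'(c)$ almost everywhere, so $c^{1/(k-1)}I(c)$ is nondecreasing. For $c\ge1$ it is at most $c^{k/(k-1)-a}/(a-1)$, which tends to zero. Hence $I=0$.
\end{proof}

\section{Extensions}\label{sec:ext}

The proof of Lemma~\ref{lem:cut} does not use the assumption that lists are drawn uniformly. So $\E[v]-T(x)$ is a valid guarantee however unevenly consumers and cost advantages are spread across firms. By Theorem~\ref{thm:main}, it is the exact guarantee for a regulator who knows $x$ but does not know how they are spread.

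The program also has an explicit solution when the correlation between $v$ and $k$ is known, provided that all consumers who compare see the same number of offers. This covers every duopoly with zero costs.

\begin{proposition}
Suppose that costs are zero and $k\in\{1,q\}$, where $q\ge2$. Let $D_j(c)=\P(k=j,v>c)$. The guarantee of free access is $\int_0^\infty(D_q-S^\circ)$, where $S^\circ$ is the greatest nonnegative solution of
\[
S(c)=\min\Big\{D_q(c),\ \frac1{(q-1)c}\int_c^\infty\big(D_1(u)+S(u)\big)\,du\Big\},\qquad c>0 .
\]
\end{proposition}

\begin{proof}
For a cut-proof plan let $S(c)=\P(k=q,t>c)$. Then $S\le D_q$ and
\[
(q-1)c\,S(c)\le\E[(t-c)^+]\le\int_c^\infty(D_1+S).
\]
Monotone iteration, as in Theorem~\ref{thm:marg}, gives $S\le S^\circ$. Thus $T(x)\le\int_0^\infty(D_1+S^\circ)$.

Conversely, give captives $t=v$. Give the other consumers effective prices with survival function $S^\circ$, arranged in the same order as their valuations. This plan is cut-proof and attains the bound. Now apply Theorem~\ref{thm:main}.
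\end{proof}

\section{Conclusion}\label{sec:concl}

For a homogeneous good sold by symmetric firms, the protection that competition gives consumers against data is fully described by the firms' temptation to cut prices across the board. A regulator can compute that protection from the distribution of consumers, without knowing what the data reveal. It can be zero in markets that look fully competitive, and in those markets it matters a great deal whether fine data are private or shared.

Several questions remain open. I have not determined the worst case for differentiated goods, for a known asymmetry among firms, or for objectives that also put weight on profit. Nor have I found the exact guarantee of a size rule or a sharing mandate when some consumers are captive. Theorem~\ref{thm:main} gives a lower bound for both of those policies.

\appendix
\section{Proof of Attainment in Theorem~\ref{thm:main}}

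\subsection{Notation}

Fix a positive integer $N$, let $h=1/N$, and consider the grid $\{0,h,2h,\dots,N\}$. For $z\ge0$, let $\hat z$ be the largest grid point not above $z$. Put
\[
\hat g=\min\{\hat v,\gamma_1\},\qquad \varepsilon=h+\E[(v-N)^+].
\]
Then $\varepsilon>0$, and $\varepsilon\to0$ as $N\to\infty$. A consumer is \emph{served} if $\hat v\ge\gamma_1$. In Steps 1--3, sums and products over prices run over grid points. I write $|M|$ for the total mass of a measure $M$, and $\delta_r$ for the unit mass at $r$.

A \emph{grid plan} gives each type a possibly random grid point $t\le\hat v$, its \emph{level}. The \emph{grid program} maximizes $\E[t]$ over grid plans subject to
\begin{equation}\label{eq:grid}
\hat\sigma(c):=\varepsilon+\E\Big[\Big(t-\hat g-\sum_{j=1}^k(c-\gamma_j)\Big)\ind{t>c}\Big]\ge0\qquad\text{for every grid point }c .
\end{equation}
Its value is denoted by $T_N$.

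\subsection{Outline of the Proof}

\begin{itemize}
\item \textbf{Step 1} solves the grid program and extracts two inequalities from its multipliers.
\item \textbf{Step 2} chooses the rivals' prices so that price cuts are unprofitable, up to $\varepsilon$. It uses only feasibility.
\item \textbf{Step 3} shows that price increases are then unprofitable as well. It uses optimality.
\item \textbf{Step 4} lets $N\to\infty$ and obtains an exact equilibrium.
\end{itemize}

\subsection{Step 1}

\begin{lemma}\label{lem:dual}
The grid program has an optimal plan, and $T_N\ge T(x)-\varepsilon$. There are numbers $\beta(c)\ge0$, for grid points $c<N$, such that $\beta(c)>0$ only if $\hat\sigma(c)=0$, and such that almost surely under this plan:
\begin{enumerate}
\item[(a)] an unserved consumer has $t=\hat v$;
\item[(b)] a served consumer with $t>0$ has $\beta(t-h)\sum_{j=2}^k(t-h-\gamma_j)\le h$;
\item[(c)] a served consumer has $t\ge\gamma_1$, and for every grid point $p\in[t,\hat v]$,
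\[
(p-\gamma_1)\exp\Big(-(k-1)\sum_{t\le c<p}\beta(c)\Big)\le t-\gamma_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cut-proof plan and replace $t$ by $\hat t$. We have $\hat t\le\hat v$, $\hat g\le g$ and $\hat t\ge t-h-(v-N)^+$. For a grid point $c<N$, the event $\{\hat t>c\}$ is $\{t\ge c+h\}$. Hence $\hat\sigma(c)$ is at least the left limit of $\sigma$ at $c+h$, which is nonnegative. Also $\hat\sigma(N)=\varepsilon$. The rounded plan is thus feasible, and $T_N\ge T(x)-\varepsilon$.

Viewed as maps from types to probability vectors, grid plans form a convex, weak$^*$ compact set. The objective and the finitely many constraints are affine and continuous on it, so an optimal plan exists. The plan $t=0$ satisfies every constraint strictly. There are therefore multipliers $\lambda(c)\ge0$, positive only where \eqref{eq:grid} binds, such that the optimal plan maximizes the Lagrangian. Thus, almost surely, the level of type $\omega$ maximizes
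\[
\varphi(t)=t+\sum_{c<t}\lambda(c)\Big(t-\hat g-\sum_{j=1}^k(c-\gamma_j)\Big)
\]
over grid points $t\le\hat v$. Define
\[
A(c)=1+\sum_{u\le c}\lambda(u),\qquad \beta(c)=\frac{\lambda(c)}{A(c)},\qquad \ell(c)=\sum_{j=2}^k(c-\gamma_j)+\hat g-\gamma_1 .
\]
A direct calculation gives
\begin{equation}\label{eq:incr}
\varphi(c+h)-\varphi(c)=hA(c)-\lambda(c)\ell(c).
\end{equation}

For an unserved consumer, $\ell(c)<0$ whenever $c\le\hat v$. So $\varphi$ is strictly increasing, which proves (a). For a served consumer $\hat g=\gamma_1$, and (b) is the inequality $\varphi(t)\ge\varphi(t-h)$.

Part (c) is immediate if $t=\hat v$, so let $t<\hat v$. A served consumer has $\ell(c)\le(k-1)(c-\gamma_1)$. By \eqref{eq:incr}, for every grid point $p\in(t,\hat v]$,
\begin{equation}\label{eq:partial}
\sum_{t\le c<p}\Big[hA(c)-(k-1)\lambda(c)(c-\gamma_1)\Big]\le\varphi(p)-\varphi(t)\le0 .
\end{equation}
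Taking $p=t+h$ shows that $t>\gamma_1$. The weights $1/(A(c)(c-\gamma_1))$ are therefore positive and decreasing in $c\ge t$. All the partial sums in \eqref{eq:partial} are nonpositive, so by summation by parts the weighted sums are nonpositive too. Hence
\[
(k-1)\sum_{t\le c<p}\beta(c)\ \ge\ \sum_{t\le c<p}\frac{h}{c-\gamma_1}\ \ge\ \log\frac{p-\gamma_1}{t-\gamma_1},
\]
which is (c).
\end{proof}

\subsection{Step 2}

Fix this optimal plan, and draw the list independently of the level given the type. For a served consumer, call firm $i_1$ the \emph{seller} and the other listed firms \emph{rivals}. For an unserved consumer, all $k$ listed firms are rivals.

At level $t$, the seller is told the price $t$ and makes the sale. Each rival is told a price drawn independently from a distribution $\theta_t$ on $\{t,t+h,\dots,N,\infty\}$, defined below. Unlisted firms are told $\infty$. By Lemma~\ref{lem:dual}(a), the level is the minimum of $\hat v$ and the listed prices.

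Let $w_t$ be the mass of served consumers at level $t$, and set
\[
m_t=\E[\text{number of rivals};\ \text{level }t],\qquad
L_t(c)=\E\Big[\sum_{\text{rivals }i_j}(c-\gamma_j);\ \text{level }t\Big].
\]
The function $L_t$ is affine with slope $m_t$. Using Lemma~\ref{lem:dual}(a) for the unserved consumers,
\begin{equation}\label{eq:slack}
\hat\sigma(c)=\varepsilon+\sum_{t>c}\big[w_t(t-c)-L_t(c)\big].
\end{equation}

Start from $\theta_{N+h}=\delta_\infty$, $M_{N+h}=0$ and $m_{N+h}=0$. For $t=N,N-h,\dots,0$, define
\begin{equation}\label{eq:rec}
M_t=w_t\delta_t+M_{t+h}+m_{t+h}\theta_{t+h},\qquad
B_t=\hat\sigma(t)\,\theta_{t+h}+hM_t,\qquad
\theta_t=\frac{B_t}{|B_t|}.
\end{equation}
These are nonnegative measures. Moreover $|B_t|>0$: if $M_t=0$, then no consumer has a level above $t$, and $\hat\sigma(t)=\varepsilon$. Since $|M_t|=\sum_{u\ge t}w_u+\sum_{u>t}m_u$, equation \eqref{eq:slack} gives
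\begin{equation}\label{eq:step}
\hat\sigma(t-h)=|B_t|-L_t(t-h)\qquad\text{for }t>0 .
\end{equation}

Let $\pi_i$ be firm $i$'s realized profit. If $i$ is listed, let $\gamma^i$ be its cost and let $b_i$ be the minimum of $\hat v$ and the other listed prices. Otherwise put $b_i=\gamma^i=0$. When ties go against it, firm $i$'s profit from posting $c$ is
\[
d_i(c)=(c-\gamma^i)\ind{c<b_i}.
\]
The total loss from posting $c$ when told $r$ is
\[
\Delta(r,c)=\sum_{i=1}^n\E\big[(\pi_i-d_i(c))\ind{p_i=r}\big].
\]

\begin{lemma}\label{lem:down}
For grid points $c<r$, we have $\Delta(r,c)\ge0$ and $\Delta(\infty,c)\ge-\varepsilon$. The latter bound also holds for $c=N$.
\end{lemma}

\begin{proof}
A seller told $r>c$ keeps the sale at price $c$ and loses $r-c$. A rival at level $t$ has $b_i=t$, so it wins at price $c$ exactly when $t>c$. Hence the measure
\[
Q_c=\varepsilon\delta_\infty+\sum_{t>c}\big[w_t(t-c)\delta_t-L_t(c)\theta_t\big]
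\]
puts mass $\Delta(r,c)$ on each grid point $r>c$, and mass $\Delta(\infty,c)+\varepsilon$ on $\infty$.

I claim that $Q_c=\hat\sigma(c)\theta_{c+h}$, which is nonnegative. This holds at $c=N$. If it holds at $c=t>0$, then \eqref{eq:rec} and \eqref{eq:step} give
\[
Q_{t-h}=Q_t+hM_t-L_t(t-h)\theta_t=B_t-L_t(t-h)\theta_t=\hat\sigma(t-h)\theta_t .\qedhere
\]
\end{proof}

\subsection{Step 3}

\begin{lemma}\label{lem:tail}
For grid points $t\le p$,
\[
\theta_t\big((p,\infty]\big)\le\exp\Big(-\sum_{t\le c<p}\beta(c)\Big).
\]
\end{lemma}

\begin{proof}
Let $y_t=hw_t/|B_t|$, the mass that $\theta_t$ puts on $t$. I first show that
\begin{equation}\label{eq:hazard}
y_t\ge\beta(t-h)\qquad\text{for }t>0 .
\end{equation}
If $\beta(t-h)>0$, then $\hat\sigma(t-h)=0$, so $|B_t|=L_t(t-h)$ by \eqref{eq:step}. Unserved consumers at level $t$ contribute negatively to $L_t(t-h)$, because their costs exceed $\hat v=t$. By Lemma~\ref{lem:dual}(b), served consumers contribute at most $w_th/\beta(t-h)$. This proves \eqref{eq:hazard}.

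Now fix $p$, write $H=(p,\infty]$, and let $z_t=\prod_{t\le u\le p}(1-y_u)$, with $z_{p+h}=1$. I claim that
\[
\theta_t(H)\le z_t\quad\text{and}\quad M_t(H)\le z_t|M_t|\qquad\text{for }t\le p+h .
\]
This is clear at $t=p+h$. Suppose that it holds at $t+h$, where $t\le p$. The atom at $t$ lies outside $H$, so \eqref{eq:rec} gives
\[
M_t(H)\le z_{t+h}\big(|M_t|-w_t\big),\qquad
B_t(H)\le z_{t+h}\big(|B_t|-hw_t\big)=z_t|B_t| .
\]
The second inequality says that $\theta_t(H)\le z_t$. Since $h|M_t|\le|B_t|$, we have $w_t\ge y_t|M_t|$, so the first gives $M_t(H)\le z_t|M_t|$. This proves the claim.

Finally, $z_t\le\exp(-\sum_{t<u\le p}y_u)$, and \eqref{eq:hazard} completes the proof.
\end{proof}

\begin{lemma}\label{lem:up}
For grid points $r\le c$, we have $\Delta(r,c)\ge0$.
\end{lemma}

\begin{proof}
A rival told $r$ has $b_i\le r$, so it earns zero at both prices. A seller told $r$ has a consumer at level $t=r$ and earns $t-\gamma_1\ge0$. If $c\ge\hat v$, posting $c$ earns zero. If $c<\hat v$, its expected profit given the type and the level is
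\[
(c-\gamma_1)\,\theta_t\big((c,\infty]\big)^{k-1}.
\]
By Lemma~\ref{lem:tail} and Lemma~\ref{lem:dual}(c), this is at most $t-\gamma_1$.
\end{proof}

By symmetry, each firm's term in $\Delta(r,c)$ equals $\Delta(r,c)/n$. Lemmas~\ref{lem:down} and~\ref{lem:up} therefore give, for every firm $i$, every grid point $c$ and every function $\psi:[0,\infty]\to[0,1]$,
\begin{equation}\label{eq:obey}
\E\big[\psi(p_i)\big(\pi_i-d_i(c)\big)\big]\ge-\varepsilon .
\end{equation}

\subsection{Step 4}

For each $N$, consider the joint law of the state, the rounded valuation $\hat v$, the prices in $[0,\infty]^n$, and the identity of the seller, recorded as $0$ if there is none. The law of the state is fixed, $\hat v\to v$, and the other coordinates lie in a compact space. So a subsequence converges weakly, and by Skorokhod's representation I may assume that it converges almost surely.

The quantities $t$, $|\pi_i|$ and $|d_i(c)|$ are bounded by $v+\gamma_k$, whose law does not depend on $N$. They are therefore uniformly integrable. In the limit, define $t$, $\pi_i$, $b_i$ and $d_i$ as before, with $v$ in place of $\hat v$. Then
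\[
\E[t]=\lim T_N\ge T(x).
\]
The following properties are closed, so they also hold in the limit. If there is a seller, it is firm $i_1$, its price is $t$, and $v\ge\gamma_1$. If there is none, then $t=v\le\gamma_1$. Thus the consumer's choice is optimal and trade is efficient.

Take a continuous $\psi:[0,\infty]\to[0,1]$ and a finite $c$ with $\P(b_i=c)=0$. Applying \eqref{eq:obey} at $\hat c$ and passing to the limit gives
\[
\E\big[\psi(p_i)\big(\pi_i-d_i(c)\big)\big]\ge0 .
\]
The function $c\mapsto d_i(c)$ is right-continuous, is bounded by $v+\gamma_k$, and vanishes for $c\ge v$. So the inequality extends to every $c\in[0,\infty]$. Since $\psi$ is arbitrary,
\begin{equation}\label{eq:final}
\E[\pi_i\mid p_i]\ge\E[d_i(c)\mid p_i]
\end{equation}
almost surely, simultaneously for all rational $c$ and $c=\infty$. By right-continuity under a regular conditional distribution, \eqref{eq:final} holds almost surely for all $c$ at once.

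Define the database by $s_i=p_i$, and let every firm post its label. When all firms do so, the consumer draws her seller from its conditional distribution given the state and the labels. This choice is optimal for her, as shown above. When a single firm posts another price, she breaks ties against it. That firm's payoff from posting $c$ is then $\E[d_i(c)\mid s_i]$, so by \eqref{eq:final} no deviation is profitable.

This is an efficient equilibrium with $\E[t]\ge T(x)$, which completes the proof of Theorem~\ref{thm:main}. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Armstrong, M., and J. Vickers (2019). Discriminating against captive customers. \emph{American Economic Review: Insights} 1, 257--272.

Baye, M., and J. Morgan (1999). A folk theorem for one-shot Bertrand games. \emph{Economics Letters} 65, 59--65.

Bergemann, D., B. Brooks and S. Morris (2015). The limits of price discrimination. \emph{American Economic Review} 105, 921--957.

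Bergemann, D., B. Brooks and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica} 85, 107--143.

Bergemann, D., B. Brooks and S. Morris (2021). Search, information, and prices. \emph{Journal of Political Economy} 129, 2275--2319.

Bergemann, D., B. Brooks and S. Morris (2023). On the alignment of consumer surplus and total surplus under competitive price discrimination. Cowles Foundation Discussion Paper 2373.

Burdett, K., and K. Judd (1983). Equilibrium price dispersion. \emph{Econometrica} 51, 955--969.

Chen, Y., X. Shi and J. Zhang (2025). Welfare of competitive price discrimination with captive consumers. University of Toronto Working Paper 790.

Elliott, M., A. Galeotti, A. Koh and W. Li (2021). Market segmentation through information. Working paper.

Feldman, M., B. Lucier and N. Nisan (2016). Correlated and coarse equilibria of single-item auctions. In \emph{Web and Internet Economics (WINE)}.

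Higueras, J. (2023). Robust regulation of firms' access to consumer data. arXiv:2305.05822.

Jann, O., and C. Schottm\"uller (2015). Correlated equilibria in homogeneous good Bertrand competition. \emph{Journal of Mathematical Economics} 57, 31--37.

Narasimhan, C. (1988). Competitive promotional strategies. \emph{Journal of Business} 61, 427--449.

Simon, L., and W. Zame (1990). Discontinuous games and endogenous sharing rules. \emph{Econometrica} 58, 861--872.

Tekdir, I. (2026). The welfare limits of market segmentation with captive consumers. arXiv:2610.39139.

Varian, H. (1980). A model of sales. \emph{American Economic Review} 70, 651--659.
\endgroup

\end{document}
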